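\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\g{\mathsf{g}}
\def\ng{\widetilde{\mathsf{g}}}
\def\eg{\widehat{\mathsf{g}}}
\def\e{\mathsf{e}}
\def\tw{\mathsf{t}_2}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator*{\avg}{avg}

\title{Approximating the genus down to the Ruzsa--Szemer\'edi density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing and Mohar gave an approximation scheme for the genus of graphs with $n$ vertices and $\Omega(n^2)$ edges. We determine, up to a factor $(\log n)^{o(1)}$, how far the density hypothesis can be lowered. Let $\rs(n)=o(n^2)$ be the Ruzsa--Szemer\'edi function. A deterministic polynomial-time algorithm embeds every graph $G$ with $m$ edges in a surface of genus $\g(G)+O(m^{7/8}\rs(n)^{1/8})$. This is an efficient approximation scheme whenever $m/\rs(n)\to\infty$. Under the non-uniform Exponential Time Hypothesis, there is no approximation scheme for graphs with at least $\rs(n)e^{-C\sqrt{\log\log n}}$ edges. For graphs with at least $n^2e^{-C\sqrt{\log n}}$ edges, approximation within some constant factor is NP-hard.

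For dense graphs we construct an embedding of genus at most $\g(G)+\eps n^2$ deterministically in time $O(n^2)+f(\eps)$, where $f$ is a tower of height $O(\log \eps^{-1})$. The previous construction was randomized and took time $O(f_1(\eps)n^2)$, with a tower of height polynomial in $\eps^{-1}$.
\end{abstract}

\maketitle

\section{The range of approximability --- Overview}

\subsection{The genus problem}

The \emph{genus} $\g(G)$ of a simple graph $G$ is the least number of handles of an orientable surface in which $G$ embeds. Counting crosscaps instead gives the \emph{non-orientable genus} $\ng(G)$, and $\eg(G)=\min\{2\g(G),\ng(G)\}$ is the \emph{Euler genus}. Throughout, $G$ has $n\ge3$ vertices and $m=\e(G)$ edges.

Computing the genus is NP-hard (Thomassen \cite{Th}), although embeddability in a fixed surface can be decided in linear time (Mohar \cite{Mo}). Approximation algorithms for sparse graphs were developed by Chekuri and Sidiropoulos \cite{CS} and by Kawarabayashi and Sidiropoulos \cite{KS}. Once the average degree exceeds a fixed number greater than $6$, Euler's formula gives a constant-factor approximation \cite{CKK}. The question is then whether the factor can be brought arbitrarily close to~$1$.

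Jing and Mohar \cite{JM} distinguish four ranges of density. We are concerned with the upper two.
\begin{itemize}
\item {\bf Dense graphs}, with $m=\Omega(n^2)$. Their main theorem approximates $\g(G)$ within a factor $1+\eps$ in time $O(f(\eps)n^2)$, where $f$ is stated to be a tower of height $O(\eps^{-1})$. They also construct an embedding, by a randomized algorithm whose derandomization they leave open.
\item {\bf Intermediate density}, with $m/n\to\infty$ and $m=o(n^2)$. They leave open how far approximability and hardness extend into this range.
\end{itemize}
We know of no later improvement in either range.

\subsection{Our results}

Let $\rs(n)$ be the largest number of triangles in a graph of order $n$ in which no edge lies in two triangles. By results of Behrend \cite{Be}, Ruzsa and Szemer\'edi \cite{RS}, and Fox \cite{Fox},
\begin{equation}\label{eq:rs}
 n^2e^{-O(\sqrt{\log n})}\le \rs(n)\le n^2\,2^{-\Omega(\log^* n)}.
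\end{equation}
Let $\nu^*(G)$ be the fractional triangle packing number, that is, the largest total of nonnegative weights on the triangles of $G$ under which each edge carries weight at most $1$.

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies
\[
 \g(G)=\tfrac14\bigl(m-\nu^*(G)\bigr)+O\bigl(m^{7/8}\rs(n)^{1/8}\bigr).
\]
A deterministic polynomial-time algorithm finds an embedding of $G$ whose genus satisfies the same estimate.
\end{theorem}

This extends the efficient polynomial-time approximation scheme (EPTAS) into the intermediate range.

\begin{corollary}\label{cor:eptas}
Let $\omega(n)\to\infty$. For graphs with $m\ge\omega(n)\rs(n)$, an embedding of genus at most $(1+\eps)\g(G)$ can be found deterministically in time $n^{O(1)}+f_\omega(\eps)$. In particular, this holds for graphs with $m\ge n^22^{-c\log^*n}$, where $c>0$ is an absolute constant.
\end{corollary}

The asymptotic formula holds in no larger range: we shall see graphs with $m=3\rs(n)$ whose genus is $(\frac54+o(1))\cdot\frac14(m-\nu^*(G))$.

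For dense graphs we also improve the running time. Consider the following problem.
\begin{quote}
{\sc Additive Genus Embedding}.\\
\emph{Input:} A graph $G$ of order $n$ and a number $0<\eps<1/2$.\\
\emph{Output:} A rotation system of $G$ of genus $g\le\g(G)+\eps n^2$.
\end{quote}
A solution with $\eps^2/2$ in place of $\eps$ has $g<\eps n^2$ or $g\le(1+\eps)\g(G)$. Hence the next result strengthens both Theorem 1.1 and Theorem 1.2 of \cite{JM}.

\begin{theorem}\label{thm:fast}
{\sc Additive Genus Embedding} can be solved deterministically in time $O(n^2)+f(\eps)$. The implied constant is absolute, and $f(\eps)$ is a tower of twos of height $O(\log\eps^{-1})$.
\end{theorem}

Our last theorem shows that Corollary \ref{cor:eptas} covers almost the whole range in which any approximation scheme can exist. The Exponential Time Hypothesis (ETH) implies that 3SAT with $s$ variables cannot be decided in time $2^{o(s)}$. Its non-uniform version also excludes circuits of size $2^{o(s)}$.

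\begin{theorem}\label{thm:hard}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] It is NP-hard to approximate $\g(G)$ within a factor $1+c$ for graphs with $m\ge n^2e^{-C\sqrt{\log n}}$.
\item[(b)] Under non-uniform ETH, no polynomial-time algorithm approximates $\g(G)$ within a factor $1+c$ for graphs with $m\ge \rs(n)\,e^{-C\sqrt{\log\log n}}$.
\item[(c)] Under ETH, $\g(G)$ cannot be approximated with additive error $\eps n^2$ in time $f(\eps)n^{O(1)}$ with $f(\eps)=\exp\exp(o(\log^2\eps^{-1}))$. In particular, $f(\eps)=2^{\mathrm{poly}(1/\eps)}$ is impossible.
\end{itemize}
\end{theorem}

All these estimates and hardness results also hold for $\ng(G)/2$, because our lower bounds concern the Euler genus and $\ng(G)\le2\g(G)+1$.

Two gaps remain. One is the factor $e^{C\sqrt{\log\log n}}$ in (b). The other lies between the tower in Theorem \ref{thm:fast} and the bound in (c). The second gap closes if $\rs(n)=n^2e^{-\Theta(\sqrt{\log n})}$. In that case Theorem \ref{thm:main}, with exhaustive search for $n\le\exp(O(\log^2\eps^{-1}))$, gives time $n^{O(1)}+\exp\exp(O(\log^2\eps^{-1}))$, which matches (c).

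\subsection{Overview of the algorithms}

As in \cite{JM}, we make as many faces as possible triangular and almost all others quadrangular. The method of obtaining faces from hypergraph matchings goes back to Archdeacon and Grable \cite{AG} and R\"odl and Thomas \cite{RT}. Our algorithm needs no regular partition. It has three phases.

\medskip
{\sc Phase 1.} Find an optimal fractional triangle packing subject to a small upper bound on each weight. If the bound lowers the optimum much, then $G$ contains a Ruzsa--Szemer\'edi graph with too many edges.

{\sc Phase 2.} Fill the unused capacity greedily with $4$-cycles of small weight.

{\sc Phase 3.} Round the resulting weights to a set of faces by a deterministic nibble.
\medskip

For dense graphs, a version of our formula in terms of a regular partition is in \cite{JM}. Phase~1 is related to the theorem of Haxell and R\"odl \cite{HR} that integer and fractional packing numbers differ by $o(n^2)$. Balogh et al.\ \cite{BHKNW} bound that difference from below using constructions of Ruzsa--Szemer\'edi type. Phase 3 adapts R\"odl's nibble \cite{Ro} in the fractional form of Kahn \cite{Ka}; Grable \cite{Gr} derandomized the nibble for hypergraph packing.

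For Theorem \ref{thm:fast} we cut $G$ into edge-disjoint blocks of bounded order and embed each block optimally. An expander supplies a bounded list of decompositions, one of which is good. Kohayakawa, R\"odl and Thoma \cite{KRT} used expanders in a similar spirit to test regularity in quadratic time.

For Theorem \ref{thm:hard} we pack many copies of a hard sparse graph without creating new triangles. To make the packing dense, we first move a probabilistically checkable proof onto an abelian Cayley graph of small degree. Routing was used to prescribe constraint graphs in \cite{PS,DM}. The idea of preserving the gap by fault-tolerant routing is due to Bafna, Minzer and Vyas \cite{BMV}.

\section{Preliminaries}

\subsection{Embeddings and blossoms}

See \cite{MT} for background. A \emph{rotation system} assigns to each vertex $v$ a cyclic permutation $\pi_v$ of its neighbours. Each edge gives two opposite \emph{arcs}, and the \emph{faces} are the orbits of the map $(u,v)\mapsto(v,\pi_v(u))$. The genus of a rotation system is summed over the components. Both $\g$ and $\eg$ are additive over components. By Euler's formula,
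\begin{equation}\label{eq:euler}
 \text{a rotation system with $F$ faces has genus at most }(m-F)/2.
\end{equation}
Inserting an edge raises the genus by at most $1$. So does identifying two vertices and concatenating their rotations.

Let $\tw(G)$ be the largest size of a set of distinct triangles that covers each edge at most twice. Clearly $\tw(G)\le2\nu^*(G)$.

\begin{lemma}\label{lem:lower}
Every graph satisfies
\[
 \g(G)\ge\frac{\eg(G)}2\ge\frac m4-\frac{\tw(G)}8-\frac n2\ge\frac{m-\nu^*(G)}4-\frac n2 .
\]
\end{lemma}

\begin{proof}
By additivity we may assume that $G$ is connected, and the claim is trivial if $n\le 3$. Otherwise take a $2$-cell embedding of Euler genus $\eg(G)$, with $F$ faces. All faces have length at least $3$, and no triangle bounds two faces. Thus $4F\le2m+\tw(G)$. Substitute this in $\eg(G)=2-n+m-F$.
\end{proof}

A \emph{short cycle} is a directed cycle of length $3$ or $4$, viewed as a set of arcs. Let $\F$ be a family of arc-disjoint short cycles. Its \emph{link} at $v$ is the digraph on the neighbours of $v$ that has $u\to w$ whenever $u,v,w$ are consecutive on a member of $\F$. All in- and out-degrees of a link are at most $1$. Following \cite{JM}, we call $\F$ \emph{blossom-free} if no link contains a directed cycle. Each link is then a disjoint union of directed paths, possibly trivial. Concatenating these paths gives a rotation system in which every member of $\F$ is a face.

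An arc is \emph{free} if no member of $\F$ uses it. If a maximal path of the link at $v$ runs from $w$ to $u$, then $(u,v)$ and $(v,w)$ are free, and we call them \emph{mates}. In a blossom-free family, every free arc has one mate at its head and one at its tail.

\begin{lemma}\label{lem:mates}
Let $\F$ be blossom-free. Let $\mathcal S$ be a family of arc-disjoint short cycles of free arcs whose union contains no pair of mates. Then $\F\cup\mathcal S$ is blossom-free.
\end{lemma}

\begin{proof}
A directed cycle in a new link would enter and leave some old maximal path through new edges of the link. Then $\mathcal S$ would use both mates defined by that path.
\end{proof}

\subsection{Triangle removal}

\begin{theorem}[Fox \cite{Fox}]\label{thm:removal}
For $0<\eta\le1/2$ there is $\delta(\eta)>0$, with $1/\delta(\eta)$ a tower of twos of height $O(\log\eta^{-1})$, such that every graph of order $n$ with at most $\delta(\eta)n^3$ triangles can be made triangle-free by deleting at most $\eta n^2$ edges.
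\end{theorem}

In particular, $\rs(n)\le\eta n^2$ for $n\ge1/\delta(\eta)$.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$, and $\avg$ denotes a uniform average. Running times refer to a random access machine with words of $\Theta(\log n)$ bits.

For nonnegative weights $x=(x_C)$ on short cycles, the \emph{value} is $|x|=\sum_Cx_C$ and the \emph{load} of an arc $a$ is $x(a)=\sum_{C\ni a}x_C$. We call $x$ a \emph{fractional packing} if all loads are at most $1$. It is \emph{$\beta$-spread} if the cycles through any two distinct arcs have total weight at most $\beta$. By lowering weights at overloaded arcs, any $x$ can be \emph{trimmed} to a fractional packing of value at least
\begin{equation}\label{eq:trim}
 |x|-\sum_a(x(a)-1)_+ .
\end{equation}
We use the same terms for weights on undirected triangles, with edges in place of arcs.

\section{Embeddings from fractional packings}

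\subsection{Deterministic rounding}

\begin{lemma}\label{lem:round}
Let $k$ be a positive integer, let $\F_0$ be blossom-free, and let $x$ be a $16k^{-6}$-spread fractional packing of short cycles of free arcs. Then $\F_0$ extends to a blossom-free family of size at least $|\F_0|+|x|-O(m/k)$. For rational $x$, the extension can be found deterministically in time polynomial in $k$ and the size of the input.
\end{lemma}

\begin{proof}
Since $|x|\le m$, we may assume that $k$ is large and $m\ge1$. Put
\[
 \theta=1/k,\quad R=\lceil k\ln k\rceil,\quad M=n^4k^3,\quad
 \beta_i=16k^{-6}(1-\theta)^{-3i},\quad w_i=1-(1-\theta)^{R-i}.
\]
Then $\beta_R=O(k^{-3})$, $w_0\ge1-1/k$, $w_R=0$, and $w_i=\theta+(1-\theta)w_{i+1}$. Round $i$, for $0\le i<R$, starts with a blossom-free family $\F_i$ and a $\beta_i$-spread fractional packing $x^{(i)}$ on its free arcs. Initially $x^{(0)}=x$.

\smallskip
\emph{One random round.} Give weight zero to each cycle that contains a pair of mates, and round the other weights down to multiples of $1/M$. There are at most $2m$ pairs of mates and at most $n^4$ short cycles, so the loss is at most $2\beta_im+k^{-3}$. Call the result $z$.

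Give each cycle $C$ exactly $Mz_C$ \emph{tickets}, each containing the arcs of $C$. Add dummy tickets, each containing one arc, until every free arc is in exactly $M$ tickets. Draw each ticket independently with probability $\theta/M$. A drawn ticket of a cycle $C$ is \emph{accepted} if no other drawn ticket contains an arc of $C$ or a mate of such an arc. By Lemma \ref{lem:mates}, adding the accepted cycles to $\F_i$ gives a blossom-free family $\F_{i+1}$. A ticket conflicts with at most $12M$ others, so the number $A_i$ of accepted cycles satisfies $\E A_i\ge\theta(1-12\theta)|z|$.

A free arc \emph{survives} if none of its tickets is drawn. This has probability $p=(1-\theta/M)^M\ge1-\theta$. All arcs of a set $S$ survive with probability $p^{\mu(S)}$, where $M\mu(S)$ is the number of tickets meeting $S$. By spreadness,
\begin{equation}\label{eq:mu}
 |S|-\tbinom{|S|}2\beta_i\le\mu(S)\le|S|.
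\end{equation}
Let $Z_C=p^{1-|C|}$ if all arcs of $C$ survive, and $Z_C=0$ otherwise. Put $z'_C=z_CZ_C$. Then $z'$ is $\beta_{i+1}$-spread, it uses only arcs that are free for $\F_{i+1}$, and $\E|z'|\ge p|z|\ge(1-\theta)|z|$.

To estimate the loads, condition on the survival of an arc $a$, and let $C,C'$ contain $a$. By \eqref{eq:mu}, $\E Z_C\ge1$. If $C\cap C'=\{a\}$, then
\[
 \E Z_CZ_{C'}=p^{\mu(C\cup C')-|C\cup C'|}\le p^{-21\beta_i}=1+O(\theta\beta_i).
\]
The remaining pairs, including those with $C=C'$, have $\sum z_Cz_{C'}\le3\beta_i$ and $Z_CZ_{C'}\le p^{-6}=1+O(\theta)$. Under this conditioning, therefore,
\[
 \E\,(z'(a)-z(a))^2\le\sum_{C,C'\ni a}z_Cz_{C'}(\E Z_CZ_{C'}-1)=O(\theta\beta_i).
\]
So the sum $D$ of $(z'(a)-z(a))^2$ over all surviving arcs has $\E D=O(\theta\beta_im)$.

\smallskip
\emph{Choosing the outcome.} Let $\eta$ be a power of $2$ within a factor $2$ of $\sqrt{\theta\beta_i}$, and put
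\[
 \Phi=(1+24\theta)A_i+w_{i+1}|z'|-D/\eta .
\]
The estimates above give $\E\Phi\ge w_i|z|-O(\sqrt{\theta\beta_i}\,m)$. The variable $\Phi$ is a rational linear combination of polynomially many indicators, each saying that certain tickets are drawn and certain others are not. Its conditional expectations can thus be computed exactly in polynomial time. Deciding the tickets one at a time, we find an outcome with $\Phi\ge\E\Phi$.

Trim $z'$ to obtain $x^{(i+1)}$. Since $|u|\le\eta+u^2/\eta$ for all real $u$, the loss in \eqref{eq:trim} is at most $2\eta m+D/\eta$. Hence
\[
 (1+24\theta)A_i+w_{i+1}|x^{(i+1)}|\ge w_i|x^{(i)}|-O\bigl(\sqrt{\theta\beta_i}\,m+\beta_im+k^{-3}\bigr).
\]
The $\beta_i$ form a geometric progression, so $\sum_{i<R}(\sqrt{\theta\beta_i}+\beta_i)=O(k\sqrt{\theta\beta_R}+k\beta_R)=O(1/k)$. Summing over the rounds gives $(1+24\theta)\sum_iA_i\ge(1-1/k)|x|-O(m/k)$, which proves the lemma.
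\end{proof}

\subsection{Quadrangles}

\begin{lemma}\label{lem:quad}
Let $E(G)$ be partitioned into groups of at most $9$ edges. Let $b$ be a positive integer and $c:E(G)\to\{0,\dots,b\}$. In polynomial time one can find a set $\Q$ of undirected $4$-cycles such that
\begin{itemize}
\item[(i)] each edge $e$ is in at most $c(e)$ members;
\item[(ii)] each member meets four groups, and any two distinct groups are both met by at most one member;
\item[(iii)] $4|\Q|\ge\sum_ec(e)-O(b^2n^{3/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Greedily choose $\Q$ maximal subject to (i) and (ii). Let $U$ be the set of edges $e$ in fewer than $c(e)$ members. Say that two edges \emph{clash} if they are in the same group, or if some member meets both of their groups. Each edge clashes with $O(b)$ others, so $U$ has a subset of size $\Omega(|U|/b)$ without clashes. By maximality this subset contains no $4$-cycle, so it has $O(n^{3/2})$ edges \cite{KST}. Thus $|U|=O(bn^{3/2})$, and (iii) follows.
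\end{proof}

\subsection{Prescribed triangular faces}

A \emph{patch} consists of a triangle and at most three further triangles, attached along different sides of it, whose third vertices are new and distinct. It is a triangulated disk with at most $9$ edges and no interior vertex.

\begin{lemma}\label{lem:patch}
Suppose that $G$ contains edge-disjoint patches with $\tw(G)$ triangles in total. Then, as $m/n^{3/2}\to\infty$,
\[
 \g(G)=\frac m4-\frac{\tw(G)}8+o(m).
\]
\end{lemma}

\begin{proof}
The lower bound is Lemma \ref{lem:lower}. For the upper bound, write $t=\tw(G)$, take a positive integer $k$, and put $b=k^6$. Orient each patch coherently in one of its two ways, independently at random. The directed triangles form an arc-disjoint family $\F_0$. Each nontrivial component of a link comes from one patch, so $\F_0$ is blossom-free. Let $p_e\in\{0,\frac12,1\}$ be the probability that a given arc of the edge $e$ is free. Then $\sum_e2p_e=2m-3t$.

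Apply Lemma \ref{lem:quad} with $c(e)=\lfloor bp_e\rfloor$, taking the patches and the remaining single edges as groups. Give an orientation $C$ of a member of $\Q$ the weight $x_C=(b\prod_{e\in C}p_e)^{-1}\le16/b$ if its arcs are free, and weight zero otherwise. By (ii), $x$ is $16/b$-spread and $\E x_C=1/b$.

Let $a$ be an arc of an edge $e$, and condition on an orientation of its patch, if it has one, that leaves $a$ free. By (ii), the weights of the at most $bp_e$ cycles through $a$ are now independent, and each has mean $1/(bp_e)$. So $x(a)$ has mean at most $1$ and variance at most $16/b$. It follows that $\E(x(a)-1)_+\le4/\sqrt b$. For some orientation of the patches, trimming therefore leaves a value of at least
\[
 2|\Q|/b-8m/\sqrt b\ \ge\ \tfrac14(2m-3t)-O(m/k+k^6n^{3/2}).
\]
Lemma \ref{lem:round} gives a rotation system with at least $m/2+t/4-O(m/k+k^6n^{3/2})$ faces. Apply \eqref{eq:euler} and let $k$ tend to infinity slowly.
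\end{proof}

For example, let $G$ consist of $\rs(n)$ edge-disjoint triangles and contain no other triangle. Then $\tw(G)=\nu^*(G)=m/3$. Hence $\g(G)=(\frac5{24}+o(1))m$, whereas $\frac14(m-\nu^*(G))=m/6$. This proves the remark after Corollary \ref{cor:eptas}.

\section{Triangle packings with small weights}

For a function $y$ on the edges and a triangle $T$, write $y(T)=\sum_{e\in T}y_e$.

\begin{lemma}\label{lem:dual}
Let $\beta>0$ and let $k$ be a positive integer. There are a function $y:E(G)\to[0,1]$ and a family $\M$ of edge-disjoint triangles such that
\begin{itemize}
\item[(i)] the weights $x_T=\beta(1-y(T))_+$ form a fractional triangle packing;
\item[(ii)] the union of $\M$ contains at most $km/\beta$ triangles;
\item[(iii)] $\nu^*(G)\le|x|+m/k+14k^2|\M|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\ge0$ minimize
\[
 \sum_ey_e+\frac\beta2\sum_T(1-y(T))_+^2 .
\]
The partial derivative with respect to $y_e$ is $1-x(e)$. Thus $x(e)\le1$, with equality if $y_e>0$. This gives (i) and $y_e<1$. Since $y(T)<1$ whenever $x_T>0$, we also have
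\[
 \sum_ey_e=\sum_ey_e\,x(e)=\sum_Tx_T\,y(T)\le|x|.
\]

Define the \emph{level} of $e$ as $\ell_e=\lceil ky_e\rceil$, and call $T$ \emph{light} if $\ell(T)\le k-1$. A light triangle has $x_T\ge\beta/k$, so there are at most $km/\beta$ of them. Let $\M_0$ be a maximal edge-disjoint family of light triangles. Give each edge the weight $\ell_e/k$, and add $1$ on the edges of $\M_0$. Every triangle now has weight at least $1$, so weak duality gives
\[
 \nu^*(G)\le|x|+m/k+3|\M_0|.
\]

A random colouring shows that the vertices can be coloured with $0,1,2$ so that at least $\frac29|\M_0|$ members of $\M_0$ receive all three colours. Classify these members by the levels $i,j$ of their edges with colours $01$ and $02$. Let $\M$ be a largest of the at most $k^2$ classes. Then $3|\M_0|\le14k^2|\M|$, which gives (iii). In the union of $\M$, the edges with colours $01$, $02$ and $12$ have levels $i$, $j$ and at most $k-1-i-j$, respectively. Every triangle of this union is therefore light, which gives (ii).
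\end{proof}

\begin{corollary}\label{cor:small}
Let $k$ be a positive integer.
\begin{itemize}
\item[(a)] Every graph has a fractional triangle packing with all weights at most $k^{-6}$ and value at least $\nu^*(G)-O(m/k+k^7\rs(n))$.
\item[(b)] Let $k\ge2$ and $K=\lceil k/\delta(k^{-3})\rceil$. Every graph has a function $y:E(G)\to[0,1]$ such that $x_T=\frac Kn(1-y(T))_+$ is a fractional triangle packing of value at least $\nu^*(G)-15n^2/k$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Lemma \ref{lem:dual} with $\beta=k^{-6}$. A triangle in the union of $\M$ that is not a member takes its edges from three different members. Keep each member independently with probability $p=k^{-5}$. Then delete one member for each such triangle whose edges were all kept. In the union of the remaining members, no edge lies in two triangles. Taking expectations gives $\rs(n)\ge p|\M|-p^3k^7m$. So $|\M|\le k^5\rs(n)+m/k^3$, and (iii) gives the claim.

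(b) Apply the lemma with $\beta=K/n$. The union of $\M$ has at most $\delta(k^{-3})n^3$ triangles, so $|\M|\le n^2/k^3$ by Theorem \ref{thm:removal}.
\end{proof}

\section{Algorithms and analysis}

\subsection{Graphs above the Ruzsa--Szemer\'edi density}

For each $k\in[n]$, put $b=k^6$ and perform the following steps. Return the best rotation system found.

\medskip
{\sc Step 1.} By linear programming, find a fractional triangle packing $x$ of maximum value subject to $x_T\le1/b$ for all $T$.

{\sc Step 2.} Apply Lemma \ref{lem:quad} with single edges as groups and $c(e)=\lfloor b(1-x(e))\rfloor$, obtaining $\Q$.

{\sc Step 3.} Give both orientations of each triangle $T$ the weight $x_T$, and both orientations of each member of $\Q$ the weight $1/b$. Apply Lemma \ref{lem:round} with $\F_0=\varnothing$, and complete the links to a rotation system.

\begin{proof}[Proof of Theorem \ref{thm:main}]
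If $m<\rs(n)$, the error term exceeds $m$ and there is nothing to prove. Assume $m\ge\rs(n)$. The weights in Step 3 form a $2/b$-spread fractional packing of value
\[
 2|x|+2|\Q|/b\ \ge\ 2|x|+\tfrac12(m-3|x|)-O(m/b+bn^{3/2}).
\]
By \eqref{eq:rs}, $n^{3/2}=O(\rs(n))$. Corollary \ref{cor:small}(a) and Lemma \ref{lem:round} thus give at least $\frac12(m+\nu^*(G))-O(m/k+k^7\rs(n))$ faces. By \eqref{eq:euler}, the genus is at most
\[
 \tfrac14(m-\nu^*(G))+O(m/k+k^7\rs(n)).
\]
Take $k=\lceil(m/\rs(n))^{1/8}\rceil$. The matching lower bound is Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eptas}]
Run the algorithm and compare its output with the lower bound $\frac14(m-\nu^*(G))-n/2\ge m/6-n/2$. If the output exceeds $1+\eps$ times this bound, try all rotation systems. By Theorem \ref{thm:main}, this happens only when $n$ is bounded in terms of $\eps$ and $\omega$. The last assertion follows from \eqref{eq:rs}.
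\end{proof}

\subsection{Dense graphs in quadratic time}

Let $k\ge3$ be an integer, eventually a large constant times $1/\eps$, and take $K$ from Corollary \ref{cor:small}(b). Put $r=kK$ and $t=r^{12}$.

For every $q$ there are eight explicit permutations of $U=\mathbb Z_q^2$ whose averaging operator has norm at most an absolute constant $\lambda<1$ on functions of mean zero (Margulis, Gabber and Galil; see \cite[Section 8]{HLW}). Their products of a suitable length form a list $\Pi$ of $d=t^{O(1)}$ permutations for which this norm is at most $t^{-1/2}$. The number $d$ does not depend on $q$. Put
\[
 s=\max\{d^{rt},\lceil1/\delta(k^{-8})\rceil\},\qquad w=rts.
\]
Assume that $n\ge2^{w^2}$. Let $q$ be the largest integer with $q\equiv1\pmod{r!}$ and $n':=q^2w\le n$. Then $n-n'\le2\,r!\sqrt{nw}\le n/k$.

Choose disjoint vertex classes $V_1,\dots,V_r$, each identified with $U\times[t]\times[s]$. The sets $\{u\}\times\{j\}\times[s]$ are the \emph{cells}. Let $G'$ be the graph on these $n'$ vertices formed by the edges between different classes. It misses at most $2n^2/k$ edges of $G$.

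Each array $\pi=(\pi_{ij})\in\Pi^{r\times t}$ partitions $V_i$ into the parts
\[
 V_i(u)=\bigcup_{j\in[t]}\{\pi_{ij}(u)\}\times\{j\}\times[s]\qquad(u\in U).
\]
For $u,v\in U$, the subgraph of $G'$ induced by the $r$ parts $V_i(u+iv)$ is a \emph{block}. There are $q^4$ blocks, each of order $w$. The numbers $1,\dots,r$ are invertible modulo $q$, so two vertices in different classes lie in exactly one block.

Choose $\pi,u,v$ uniformly at random, and let $P_i=V_i(u+iv)$. The random sets $P_1,\dots,P_r$ are pairwise independent. Moreover, every $F:V_i\to[0,1]$ satisfies
\begin{equation}\label{eq:sample}
 \E\Bigl(\avg_{P_i}F-\avg_{V_i}F\Bigr)^2\le2/t .
\end{equation}
Indeed, given $u+iv$, the first average is the mean of $t$ independent variables in $[0,1]$, so its conditional variance is at most $1/t$. By the choice of $\Pi$, its conditional mean is within $t^{-1/2}$ of $\avg_{V_i}F$ in $L^2$.

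Pairwise independence turns out to be enough for estimating codegrees.

\begin{lemma}\label{lem:codegree}
Let $i,j,l$ be distinct, and let $g,h:V(G')^2\to[0,1]$. If $a\in P_i$ and $b\in P_j$ are chosen uniformly, then
\[
 \E\Bigl(\avg_{c\in P_l}g(a,c)h(b,c)-\avg_{c\in V_l}g(a,c)h(b,c)\Bigr)^2=O(t^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform distribution on $P_l$ minus that on $V_l$. The left side equals
\[
 \E\sum_{c,c'}\sigma(c)\sigma(c')\Bigl(\avg_{a\in P_i}g(a,c)g(a,c')\Bigr)\Bigl(\avg_{b\in P_j}h(b,c)h(b,c')\Bigr).
\]
Both averages lie in $[0,1]$, we have $\sum_c|\sigma(c)|\le2$, and $P_i$ is independent of $\sigma$. By \eqref{eq:sample}, replacing $P_i$ with $V_i$ therefore changes the expression by at most $4\sqrt{2/t}$. The same holds when we next replace $P_j$ with $V_j$. What remains is the average over $(a,b)\in V_i\times V_j$ of $\E(\sum_c\sigma(c)g(a,c)h(b,c))^2$. This is at most $2/t$ by \eqref{eq:sample}.
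\end{proof}

\begin{lemma}\label{lem:blocks}
For some $\pi$, the blocks satisfy $\sum_B\g(B)\le\g(G)+O(n^2/k)$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:small}(b) to $G'$. Round $y$ up to multiples of $1/r$, and set $y=1$ on all non-adjacent pairs. The function $\varphi(a,b,c)=(1-y_{ab}-y_{ac}-y_{bc})_+$ vanishes outside triangles. Rounding lowers each value of $\varphi$ by at most $3/r$, so $x=(K/n')\varphi$ is a fractional packing of value at least $\nu^*(G')-O(n^2/k)$.

Give the triangles of each block $B$ the weights $x^B=(K/w)\varphi$. For $a\in P_i$ and $b\in P_j$,
\[
 x^B(ab)-x(ab)=\frac Kr\sum_{l\ne i,j}\Bigl(\avg_{c\in P_l}\varphi(a,b,c)-\avg_{c\in V_l}\varphi(a,b,c)\Bigr).
\]
We may write
\[
 \varphi(a,b,c)=\sum_{\xi,\zeta}(1-y_{ab}-\xi-\zeta)_+\,\mathbf 1[y_{ac}=\xi]\,\mathbf 1[y_{bc}=\zeta],
\]
where $\xi,\zeta$ range over the multiples of $1/r$ in $[0,1]$. The coefficients lie in $[0,1]$ and do not depend on $c$. Lemma \ref{lem:codegree} gives
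\[
 \E\,|x^B(ab)-x(ab)|=O(Kr^2t^{-1/4})=O(1/k).
\]
For fixed $\pi$, the pair $(a,b)$ is uniform in $V_i\times V_j$, and $B$ is its unique block. Hence some $\pi$ has $\sum_B\sum_{e\in E(B)}|x^B(e)-x(e)|=O(n^2/k)$. The value of a triangle weighting is one third of the sum of its loads. After trimming each $x^B$, we get
\[
 \sum_B\nu^*(B)\ge\nu^*(G')-O(n^2/k).
\]
Since $\rs(w)\le w^2/k^8$, Theorem \ref{thm:main} gives $\g(B)\le\frac14(\e(B)-\nu^*(B))+O(w^2/k)$. Sum over the blocks, use $q^4w^2\le n^2$, and apply Lemma \ref{lem:lower} to $G'\subseteq G$.
\end{proof}

The algorithm for {\sc Additive Genus Embedding} is as follows.

\medskip
{\sc Step 0.} If $n<2^{w^2}$, try all rotation systems and stop.

{\sc Step 1.} Tabulate the genus and an optimal rotation system of every graph on $[w]$. Tabulate the permutations in $\Pi$.

{\sc Step 2.} For each pair of cells, store the $s\times s$ adjacency matrix of $G'$ between them in one word.

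{\sc Step 3.} For each $\pi\in\Pi^{r\times t}$, compute $\sum_B\g(B)$ from the table. Select the best $\pi$.

{\sc Step 4.} At each vertex, concatenate the tabulated rotations of its blocks. Insert the edges of $G$ outside $G'$ arbitrarily.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Step 4 makes at most $q^4w\le n^2/w$ identifications and at most $2n^2/k$ insertions. By Lemma \ref{lem:blocks}, the output has genus at most $\g(G)+O(n^2/k)$. So $k=O(1/\eps)$ suffices.

Step 0 and the table of graphs take time bounded by a tower of height $O(\log k)$. Tabulating $\Pi$ and performing Steps 2 and 4 take time $O(n^2)$. In Step 3, the adjacency matrix of a block fits in one word and is assembled from $(rt)^2$ stored matrices. That step therefore takes time $O(d^{rt}q^4r^2t^2)=O(d^{rt}n^2/s^2)=O(n^2)$.
\end{proof}

\section{Hardness below the Ruzsa--Szemer\'edi density}

\subsection{Hard instances with few differences}

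We use three standard results.
\begin{itemize}
\item[(F1)] (PCP theorem; see \cite{Fe}.) For some $\gamma>0$, 3SAT reduces in polynomial time to distinguishing satisfiable 3CNF formulas from those in which every assignment violates a $\gamma$ fraction of the clauses. Each variable may be assumed to occur at most five times.
\item[(F2)] (Routing \cite{Ben}.) Every permutation of $[q]^d$ is a product of $2d-1$ permutations that each alter only one coordinate. The factors can be found in time polynomial in $q^d$, by repeated bipartite edge-colouring.
\item[(F3)] (Assignment testers \cite{BGHSV,DR}.) For every $\delta>0$ there are $\kappa>0$ and a polynomial-time algorithm that turns a Boolean circuit into a 3CNF formula on its inputs and new variables, with two properties. Every accepted input extends to a satisfying assignment. If an input has relative Hamming distance at least $\delta$ from all accepted inputs, then each extension violates at least a $\kappa$ fraction of the clauses.
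\end{itemize}

In this section $q$ is a prime with $2^d\le q\le2^{d+1}$, and $\Gamma=\mathbb F_q^d$ has order $N=q^d$. Thus $q=e^{\Theta(\sqrt{\log N})}$. A graph is \emph{local} if its vertices are given positions in $\Gamma$, with $q^{O(1)}$ vertices at each point, so that only $q^{O(1)}$ vectors occur as differences of positions of adjacent vertices. All implied constants are absolute. We write $\alpha$ for the independence number.

\begin{lemma}\label{lem:pcp}
There are $c_1>0$ and a polynomial-time algorithm that maps a 3SAT instance to a group $\Gamma$ as above, a local graph $Q$ of maximum degree at most $3$ with $|V(Q)|\ge N$, and an integer $\alpha_0$. If the instance is satisfiable, then $\alpha(Q)=\alpha_0$. Otherwise $\alpha(Q)\le\alpha_0-c_1|V(Q)|$.
\end{lemma}

\begin{proof}
Let $\Psi_0$ be the formula from (F1), with $m_0$ clauses. By taking disjoint copies we may assume that $m_0$ is large. Put $d=\lceil\sqrt{\log_2(3m_0)}\rceil$, so that $3m_0\le N\le m_0^{O(1)}$. Taking further copies, assume that $\Psi_0$ has between $N/6$ and $N/3$ clauses. Each of the transformations below plainly preserves satisfiability, so we follow the unsatisfiable case.

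\smallskip
\emph{Routing.} Place the clauses at distinct points of $\Gamma$, and likewise the variables. The incidence graph splits into five matchings, each of which extends to a permutation of $\Gamma$. By (F2), each occurrence gets a walk from its variable to its clause, with $2d-1$ steps in
\[
 S=\{ae_i: a\in\mathbb F_q,\ i\in[d]\},
\]
and each point is visited $O(d)$ times in total. At the end of each step put a new variable, and require it to equal the preceding one. Call these equalities \emph{wires}. Rewrite each clause in the last variables of its walks.

The resulting system $\Psi_1$ has $O(d)$ variables and constraints at each point. A violated clause of $\Psi_0$ forces a violation of the rewritten clause or of a wire on one of its own walks. So every assignment violates at least $\gamma N/6$ constraints of $\Psi_1$.

\smallskip
\emph{Tolerating faults.} Consider the multisets
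\[
 \Omega=\{(b,ba,\dots,ba^{d-1}):a,b\in\mathbb F_q\},\qquad
 P=\{sv:s\in\mathbb F_q,\ v\in\{0,1\}^d\}.
\]
Both are invariant under negation. The first is a standard small-bias set (cf.\ \cite{AGHP}). The average of a nontrivial character over $\Omega$ is the fraction of elements of $\mathbb F_q$ that are roots of some nonzero polynomial of degree less than $d$. By Parseval's identity, for every $F:\Gamma\to[0,1]$,
\begin{equation}\label{eq:bias}
 \text{the function } z\mapsto\avg_{\omega\in\Omega}F(z+\omega)\text{ has variance at most }(d/q)^2 .
\end{equation}
Given $\sigma=ae_i\in S$ and a pair $(s,v)$, obtain $v'$ by flipping the $i$th bit of $v$, and define $s'$ by $(s+s')(v_i-v'_i)=a$. Then
\[
 \sigma=sv-sv'+s'v-s'v'.
\]
When $(s,v)$ is uniform, each of these four terms is distributed as $P$.

Form $\Psi_2$ as follows. Replace each variable $X$ of $\Psi_1$, at a point $z$, by copies $X_\omega$ at the points $z+\omega$, for $\omega\in\Omega$. For each clause and each $\omega$, impose the clause on the copies with index $\omega$. For each wire $X=X'$ from $z$ to $z+\sigma$ and each $(\omega,\omega',s,v)$, join $X_\omega$ to $X'_{\omega'}$ by six equalities through five new variables. These lie along the walk from $z+\omega$ with steps
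\begin{equation}\label{eq:walk}
 \omega',\quad sv,\quad -sv',\quad s'v,\quad -s'v',\quad -\omega .
\end{equation}
Each point carries $q^{O(1)}$ variables and constraints of $\Psi_2$.

Let $\Sigma$ be a multiset of size $q^{O(1)}$ whose uniform distribution is the equal mixture of $\Omega$, $P$ and $\{0\}$. A \emph{channel} is a pair $(z,z+\tau)$ with $z\in\Gamma$ and $\tau\in\Sigma$, counted with multiplicity. Under an assignment, a channel is \emph{bad} if some violated constraint has all its variables at the ends of the channel. We claim that every assignment makes at least a $1/1000$ fraction of the channels bad.

Suppose not. For $\sigma\in S$ and $z\in\Gamma$, let $W_\sigma(z)$ be the expected number of bad channels among the six steps of \eqref{eq:walk} and the channel $(z+\omega,z+\omega)$, for uniform $(\omega,\omega',s,v)$. Averaged over $z$, each of the seven terms is at most $3/1000$. Each term also has the form \eqref{eq:bias}: the averaging variable is $\omega'$ for the sixth step and $\omega$ for the other terms. Call $z$ \emph{spoiled} if $W_\sigma(z)>1/10$ for some $\sigma\in S$. By Chebyshev's inequality and $|S|\le dq$, there are $O(d^3N/q)$ spoiled points.

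Give each variable of $\Psi_1$ the majority value of its copies. If a wire $X=X'$ starts at an unspoiled point, then $X_\omega\ne X'_{\omega'}$ with probability at most $1/10$. Writing truth values as $\pm1$, we get $(\avg_\omega X_\omega)(\avg_{\omega'}X'_{\omega'})\ge4/5$. So the two majorities agree, and each is shared by at least $9/10$ of the copies. Now take a clause at an unspoiled point whose incoming wires start at unspoiled points. For at least $6/10$ of the indices $\omega$, its copy is satisfied and agrees with the majorities. So this clause holds too. Thus only $O(d^4N/q)=o(N)$ constraints of $\Psi_1$ fail, a contradiction. This proves the claim.

\smallskip
\emph{Back to a formula.} Add unused variables so that all points carry equally many. Encode the values at each point by an explicit binary linear code of length $q^{O(1)}$ and constant relative distance $\delta_0$ \cite{Ju}. For each channel, a circuit of size $q^{O(1)}$ checks that the words at its ends are codewords whose messages satisfy all constraints supported there. Apply (F3) with $\delta=\delta_0/4$ to each circuit, using separate new variables. Repeat the resulting formulas so that their numbers of clauses agree within a factor $2$, and let $\Psi_3$ be their conjunction.

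Given an assignment to $\Psi_3$, decode each word to a nearest codeword. If a channel is bad for the decoded assignment, then the input of its circuit has relative distance at least $\delta_0/4$ from every accepted input. By the claim, a constant fraction of the clauses of $\Psi_3$ is violated. Place the clauses of the channel $(z,z+\tau)$ at $z$. Then each point has between $1$ and $q^{O(1)}$ clauses, and the positions of clauses sharing a variable differ by an element of $\Sigma-\Sigma$.

\smallskip
\emph{The graph.} We finish with standard reductions \cite{PY}. Replace each variable by one copy per occurrence, and tie its copies by equalities along a bounded-degree expander, each equality being written as two clauses. The resulting formula $\Psi_4$ has size linear in that of $\Psi_3$ and still has a constant gap. Each variable occurs at most $B$ times, for a constant $B\ge2$.

For each clause of $\Psi_4$, take a clique on its literals. For each variable $X$, take a $2B$-cycle labelled alternately by $X$ and $\neg X$. Join each clique vertex to its own cycle vertex with the opposite label. This graph $Q$ has maximum degree at most $3$. Let $\alpha_0$ be the number of cliques plus $B$ times the number of cycles. Then $\alpha(Q)\le\alpha_0$, with equality in the satisfiable case. An independent set of size $\alpha_0-j$ is deficient in at most $j$ cliques and cycles. Its other cycles define an assignment that violates at most $Bj$ clauses. This gives the required gap.

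Finally, assign each vertex of $Q$ to a clause of $\Psi_3$ from which it arose. Each clause receives at least one and at most $O(1)$ vertices. Adjacent vertices go to equal clauses or to clauses sharing a variable. Hence $Q$ is local and $|V(Q)|\ge N$.
\end{proof}

\subsection{From independent sets to triangular faces}

\begin{lemma}\label{lem:gadget}
From a local graph $Q$ of maximum degree at most $3$, one can construct in polynomial time an integer $t_0$ and a properly $3$-coloured local graph $H$ such that $\e(H)=\Theta(|V(Q)|)$ and $\tw(H)=t_0+\alpha(Q)$. Moreover, $H$ contains edge-disjoint patches with $\tw(H)$ triangles in total.
\end{lemma}

\begin{proof}
Take disjoint triangles $\Delta_v$, for $v\in V(Q)$, each coloured with $0,1,2$. Assign distinct sides of $\Delta_v$ to the edges at $v$. For each edge $uv$, take a path $z_1\dots z_{\ell+2}$ and add all edges $z_iz_{i+2}$. This is a strip of $\ell$ triangles. Identify $z_1z_2$ with the assigned side of $\Delta_u$, and extend the colouring with period $3$. Choose $\ell\in\{4,6,8\}$ so that $z_{\ell+1}z_{\ell+2}$ has the colours of the assigned side of $\Delta_v$, and identify these two edges, respecting colours.

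The only triangles so far are the $\Delta_v$ and those of the strips. Call them \emph{core} triangles. Each edge lies in at most two of them. The graph $Q'$ that records which core triangles share an edge arises from $Q$ by subdividing each edge an even number of times. Subdividing an edge twice raises $\alpha$ by exactly $1$, so $\alpha(Q')-\alpha(Q)$ is known.

On each edge shared by two core triangles, attach a \emph{pendant} triangle with a new vertex of the third colour. This is $H$. Give the vertices of $\Delta_v$ the position of $v$, and give the new vertices created for an edge $uv$ the position of $u$. Then $H$ is local.

Consider a set of triangles covering each edge at most twice, and let $I$ be its set of core triangles. It omits the pendant triangle of each edge of $Q'[I]$. So its size is at most
\[
 \e(Q')+|I|-\e(Q'[I])\le\e(Q')+\alpha(Q').
\]
Equality is attained by a maximum independent set of $Q'$ together with all pendant triangles. This set splits into edge-disjoint patches: each chosen core triangle with the pendant triangles on its sides, and the other pendant triangles singly.
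\end{proof}

Call $G$ a \emph{clean union} of copies of $H$ if its edge set is partitioned into copies of $H$ and each triangle of $G$ lies in one copy. Then $\tw(G)/m=\tw(H)/\e(H)$, and Lemma \ref{lem:patch} applies to $G$. Take $H$ from Lemmas \ref{lem:pcp} and \ref{lem:gadget}, and put
\[
 \lambda_0=\frac14-\frac{t_0+\alpha_0}{8\,\e(H)} .
\]
There is an absolute constant $c_2>0$ such that, for clean unions with $m/n^{3/2}\to\infty$,
\begin{equation}\label{eq:gap}
\begin{aligned}
 \g(G)&\le(\lambda_0+o(1))\,m&&\text{if the instance is satisfiable,}\\
 \g(G)&\ge(\lambda_0+c_2-o(1))\,m&&\text{otherwise.}
\end{aligned}
\end{equation}
Since $\lambda_0\le1/4$, an approximation within a factor $1+c_2$ distinguishes the two cases. It remains to find clean unions with many edges.

\subsection{Dense clean unions}

The next construction extends that of Ruzsa and Szemer\'edi \cite{RS} from a triangle to a large local graph.

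\begin{lemma}\label{lem:pack}
Let $H$ be a properly $3$-coloured local graph with $\Omega(N)$ edges. In polynomial time one can construct a properly $3$-coloured clean union $G$ of copies of $H$ with $N\le n\le Nq^{O(1)}$ and $m\ge n^2e^{-O(\sqrt{\log n})}$.
\end{lemma}

\begin{proof}
Let $\Lambda=q^{O(1)}$ bound the number of vertices at a point. Read the points $z\in\Gamma$ as integers $\bar z$ in base $q$. Label the $i$th vertex $u$ at $z$ by $p(u)=\Lambda\bar z+i$. This is an injection into $[\Lambda N]$. Each difference in $\Gamma$ gives at most $2^d\cdot2\Lambda$ differences of labels. So the symmetric set
\[
 D=\{0\}\cup\{p(u)-p(v):uv\in E(H)\}
\]
has size $q^{O(1)}$. Each nonzero element of $D+D+D$ has $O(\log(\Lambda N))$ prime factors. We can therefore find a prime $\rho=q^{O(1)}$ that divides none of these elements.

Behrend's construction \cite{Be} gives, in polynomial time, a set $Y\subseteq[N]$ of size $Ne^{-O(\sqrt{\log N})}$ with no nontrivial three-term arithmetic progression. Let $\chi:V(H)\to\{0,1,2\}$ be the colouring. For $y\in Y$, let $H_y$ be the image of $H$ under the injection
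\[
 u\mapsto\bigl(\chi(u),\ p(u)+\chi(u)\rho y\bigr)\in\{0,1,2\}\times[(\Lambda+2\rho)N].
\]
Let $G$ be the union of these copies. Along an edge of $H_y$ from colour $i$ to colour $j$, the second coordinate changes by an element of $(j-i)\rho y+D$.

If such an edge also lies in $H_{y'}$, then $(j-i)\rho(y-y')\in D+D$, so $y=y'$ by the choice of $\rho$. Next, suppose that a triangle has its edges with colours $01$, $12$ and $02$ in $H_y$, $H_{y'}$ and $H_{y''}$. Then $\rho(y+y'-2y'')\in D+D+D$. Hence $y+y'=2y''$, and so $y=y'=y''$. Thus the union is clean. Finally, $m=|Y|\,\e(H)\ge N^2/q^{O(1)}\ge n^2/q^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Part (a) follows from Lemma \ref{lem:pack} and \eqref{eq:gap}.

For (c), apply the supposed algorithm to the graphs of (a) with $\eps=\frac14c_2e^{-C\sqrt{\log n}}$. By \eqref{eq:gap} it decides the 3SAT instance. Since $\log^2\eps^{-1}=O(\log n)$, it takes time $\exp(n^{o(1)})$. The reduction is polynomial, so this contradicts ETH.

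For (b), take an instance with $s$ variables and no repeated clauses. Let $G_1$ be the graph from Lemma \ref{lem:pack}, of order $h\le s^{O(1)}$. Put $\varrho(n)=\rs(n)/n^2$ and $n_j=2^{\lceil\sqrt s\rceil}h^j$. We have $\varrho(n_0)\ge n_0^{-2}$ and $\varrho\le1$. So some $j\le2\lceil\sqrt s\rceil$ satisfies
\[
 \varrho(n_{j+1})\le2\varrho(n_j).
\]
Colour an extremal graph for $\rs(n_j)$ at random, and keep the triangles that receive all three colours. This yields a properly $3$-coloured graph $R$ of order $n_j$ that is a clean union of at least $\frac29\rs(n_j)$ triangles.

Let the vertices of $G$ be the pairs $(a,u)\in V(R)\times V(G_1)$ in which $a$ and $u$ have the same colour. Join two pairs if they are adjacent in both coordinates. Add isolated vertices until $n=n_{j+1}$. Each edge and each triangle of $G$ projects into a unique triangle of $R$, and the preimage of that triangle is a copy of $G_1$. Thus $G$ is a clean union of copies of $G_1$, and hence of $H$. Moreover,
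\[
 m\ge\tfrac29\rs(n_j)\,h^2e^{-O(\sqrt{\log h})}
 \ge\tfrac19\rs(n)\,e^{-O(\sqrt{\log h})}
 \ge\rs(n)\,e^{-O(\sqrt{\log\log n})},
\]
because $\log_2n\ge\sqrt s$. By \eqref{eq:rs}, $m/n^{3/2}\to\infty$, so \eqref{eq:gap} applies.

The graph $R$ depends only on $s$ and $h$, so it can be supplied as advice for each of the $s^{O(1)}$ possible values of $h$. Since $n=2^{O(\sqrt s\log s)}$, a polynomial-time $(1+c_2)$-approximation for these graphs would give circuits of size $2^{O(\sqrt s\log s)}$ for 3SAT. This contradicts non-uniform ETH.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures Algorithms} 3, 1992.

\bibitem{AG} D.~Archdeacon and D.~A. Grable. The genus of a random graph. \emph{Discrete Math.} 142, 1995.

\bibitem{BMV} M.~Bafna, D.~Minzer, and N.~Vyas. Quasi-linear size PCPs with small soundness from HDX. With an appendix by Z.~Yun. arXiv:2407.12762.

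\bibitem{BHKNW} J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen, and M.~C. Wigal. Clique covers and decompositions of cliques of graphs. arXiv:2412.05522.

\bibitem{Be} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA} 32, 1946.

\bibitem{Ben} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{BGHSV} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36, 2006.

\bibitem{CS} C.~Chekuri and A.~Sidiropoulos. Approximation algorithms for Euler genus and related problems. arXiv:1304.2416.

\bibitem{CKK} J.~Chen, S.~P. Kanchi, and A.~Kanevsky. A note on approximating graph genus. \emph{Inform. Process. Lett.} 61, 1997.

\bibitem{DM} I.~Dinur and O.~Meir. Derandomized parallel repetition via structured PCPs. \emph{Comput. Complexity} 20, 2011.

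\bibitem{DR} I.~Dinur and O.~Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36, 2006.

\bibitem{Fe} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem{Fox} J.~Fox. A new proof of the graph removal lemma. \emph{Ann. of Math.} 174, 2011.

\bibitem{Gr} D.~A. Grable. Nearly-perfect hypergraph packing is in NC. \emph{Inform. Process. Lett.} 60, 1996.

\bibitem{HR} P.~E. Haxell and V.~R\"odl. Integer and fractional packings in dense graphs. \emph{Combinatorica} 21, 2001.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem{JM} Y.~Jing and B.~Mohar. Efficient polynomial-time approximation scheme for the genus of dense graphs. arXiv:2011.08049. Extended abstract in \emph{FOCS} 2018.

\bibitem{Ju} J.~Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Trans. Inform. Theory} 18, 1972.

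\bibitem{Ka} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} 8, 1996.

\bibitem{KS} K.~Kawarabayashi and A.~Sidiropoulos. Beyond the Euler characteristic: approximating the genus of general graphs. arXiv:1412.1792.

\bibitem{KRT} Y.~Kohayakawa, V.~R\"odl, and L.~Thoma. An optimal algorithm for checking regularity. \emph{SIAM J. Comput.} 32, 2003.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3, 1954.

\bibitem{Mo} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J. Discrete Math.} 12, 1999.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.

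\bibitem{PS} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. \emph{STOC} 1994.

\bibitem{Ro} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6, 1985.

\bibitem{RT} V.~R\"odl and R.~Thomas. On the genus of a random graph. \emph{Random Structures Algorithms} 6, 1995.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.

\bibitem{Th} C.~Thomassen. The graph genus problem is NP-complete. \emph{J. Algorithms} 10, 1989.

\end{thebibliography}

\end{document}
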